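\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Hm}{\mathrm H}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ug}{\mathcal U(\mathfrak g)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Un}{U}

\begin{document}

\title[Markov functions of Hermitian Brownian motion]{Markov functions of Hermitian Brownian motion and of quantum random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapon and Defosseux used the invariants of a block diagonal group to embed the eigenvalues of consecutive minors of Hermitian Brownian motion in a Markov process. We find the smallest Markov process containing the eigenvalues of an arbitrary family of minors, or of compressions to subspaces in arbitrary position, for real and complex matrices. We also prove a converse to their construction: every Markov function of the Brownian motion which determines its eigenvalues is the orbit map of a compact group. The same converse holds for the quantum random walk.
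\end{abstract}
\maketitle

\section{Introduction}

Let $B=(b_{ij})$ be a $3\times3$ Hermitian Brownian motion, and suppose that we watch the six eigenvalues of its three upper left minors. At a fixed time they give $b_{11}$, $|b_{12}|^2$ and $\Tr B^3$, but not $|b_{13}|^2$. However, we have the quadratic covariation
\[
d[b_{11},\Tr B^3]=3\big(b_{11}^2+|b_{12}|^2+|b_{13}|^2\big)\,dt .
\]
So $|b_{13}|^2$ can be read both from the past and from the future of the six eigenvalues, and any Markov process which contains them has to contain it too. One may ask where this enlargement stops.

In dimension $d$, Adler, Nordenstam and van Moerbeke \cite{ANM} proved that the eigenvalues of two consecutive minors form a Markov process. They also proved that those of three consecutive minors do not, for complex and quaternionic matrices and generic initial conditions (see also \cite[Section 11.1]{Def}). Chapon and Defosseux \cite[Proposition 5.6 and Theorem 5.9]{CD} then constructed a Markov process containing $p+1$ consecutive minors, from the invariants of $\operatorname{GL}_{d-p}(\C)\times\C^{*p}$. They obtained parallel results for a quantum random walk studied by Biane \cite{Biane}. Their construction is a sufficient condition: invariants of a group are Markovian. This condition is not necessary for general functions of a Euclidean Brownian motion, because the Laplacian algebras of Mendes and Radeschi \cite{MR1,MR2} need not come from a group.

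We show that it becomes necessary as soon as the eigenvalues are observed. A Borel function of $B$ which determines the eigenvalues is Markovian, for one initial law or for all of them, if and only if it is equivalent to the orbit of $B$ under a compact group of unitary or antiunitary conjugations (Theorem \ref{galois}). Likewise, a $*$-subalgebra of the enveloping algebra which contains the center carries a quantum Markov chain if and only if it is an algebra of invariants (Theorem \ref{quantum}). In particular, the algebra of \cite[Theorem 4.10]{CD} is the smallest possible one.

For minors of $B$, we do not need to observe the eigenvalues of the whole matrix. Given any finite family of subspaces, Theorem \ref{main} identifies the smallest Markov process containing the eigenvalues of the compressions of $B$ to these subspaces, and shows that the paths of the eigenvalues determine it. It follows that the process of \cite{CD} is minimal up to complex conjugation. It also follows that the eigenvalues of nested minors are Markovian only for one minor or two consecutive ones, whatever the initial law. All our results on Brownian motion include real symmetric matrices. Theorem \ref{main} is false over the quaternions (Remark \ref{quat}).

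Section \ref{poly} contains the algebraic results on which everything rests. We apply them to the quantum random walk in section \ref{qmc} and to Brownian motion in section \ref{rm}. The last section deals with minors.

\section{Algebras of polynomials}\label{poly}

Let $\F$ be $\R$ or $\C$, and let $\Hm$ be the real vector space of $d\times d$ Hermitian matrices over $\F$, with $\la x,y\ra=\Tr(xy)$. For a nonzero subspace $V$ of $\F^d$ with orthogonal projection $\Pi_V$, we put
\[
x_V=\pi_Vx=\Pi_Vx\Pi_V,\qquad \Hm_V=\pi_V\Hm .
\]
We regard $x_V$ as an operator on $V$, so that $x_V^0=\Pi_V$. Let $G_V$ be the group of maps $X\mapsto UXU^{-1}$ of $\Hm_V$, where $U$ is a unitary or antiunitary operator of $V$ (an orthogonal one if $\F=\R$), and let $G=G_{\F^d}$. Null sets refer to Lebesgue measure.

We write $\Delta$ for the Laplacian of $\Hm$ and $\Gamma(f,h)=\la\nabla f,\nabla h\ra$. All algebras contain the constants. An algebra stable by $\Delta$ is stable by $\Gamma$, since $2\Gamma(f,h)=\Delta(fh)-f\Delta h-h\Delta f$.

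In this section we fix a subspace $V$ of dimension $n$, and an algebra $A\subset\R[\Hm]$ which is stable by $\Gamma$ and contains $\Tr x_V^k$ for all $k$. We write $x\sim y$ when $f(x)=f(y)$ for all $f\in A$.

Let $\Omega$ be the set where $x_V$ has simple eigenvalues $\lambda_1>\dots>\lambda_n$. Let $\hat A$ be the algebra of functions on $\Omega$ generated by $A$ and the smooth functions of $\lambda$. The latter are smooth functions of $\Tr x_V,\dots,\Tr x_V^n$. So by the chain rule $\hat A$ is stable by $\Gamma$, and by $\Delta$ if $A$ is.

For a smooth function $\phi(x,\xi)$ on $\Omega\times\Hm$, polynomial in $\xi$, put $\phi[f](x)=\phi(x,\nabla f(x))$. Let $\mathcal P$ be the set of those $\phi$ such that $\phi[f]\in\hat A$ for all $f\in\hat A$. It is an algebra which contains $\hat A$ and $|\xi|^2$.

\begin{lem}\label{poisson}
The algebra $\mathcal P$ is stable by the bracket
\[
\{\phi,\psi\}=\la\nabla_\xi\phi,\nabla_x\psi\ra-\la\nabla_\xi\psi,\nabla_x\phi\ra .
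\]
\end{lem}
\begin{proof}
For $f,h\in\hat A$, the coefficient of $t$ in $\phi[f+th]$ belongs to $\hat A$. For $h=\psi[f]$ this coefficient is
\[
\la\nabla_\xi\phi,\nabla_x\psi\ra+\operatorname d^2\!f(\nabla_\xi\phi,\nabla_\xi\psi),
\]
evaluated at $(x,\nabla f(x))$. Exchange $\phi$ and $\psi$ and subtract.
\end{proof}

Let $(v_a)$ be an orthonormal eigenbasis of $x_V$. For distinct indices $a,b,c,e$, put $\xi_{aa}=v_a^*\xi v_a$ and
\begin{align*}
\xi_{ab}&=v_a^*\xi v_b,& M_{ab}&=v_a^*[x_V,\xi_V]v_b=(\lambda_a-\lambda_b)\xi_{ab},\\
T_{abc}&=\xi_{ab}\xi_{bc}\xi_{ca},& Q_{abce}&=\re(M_{ab}M_{bc}M_{ce}M_{ea}).
\end{align*}
Note that $Q_{abce}$ depends only on the unoriented cycle $abce$.

\begin{lem}\label{elements}
The functions $\xi_{aa}$, $|\xi_{ab}|^2$, $\re T_{abc}$ and $Q_{abce}-Q_{abec}$ belong to $\mathcal P$.
\end{lem}
\begin{proof}
Applying $\{\frac12|\xi|^2,\cdot\}$ $k$ times to $\Tr x_V^k$ gives $k!\Tr\xi_V^k$. Hence $\det\xi_V\in\mathcal P$. Since $\nabla\lambda_a=v_av_a^*$, the operator $\{\cdot,\lambda_a\}$ is the derivative with respect to $\xi_{aa}$. So all principal minors of the matrix $(\xi_{ab})$ belong to $\mathcal P$. Those of orders $1$, $2$ and $3$ give the first three functions.

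Let $\phi=|\xi_{ab}|^2$. Then $\{\phi,\cdot\}$ is the derivative along
\[
\dot x=\nabla_\xi\phi=\xi_{ab}v_av_b^*+\xi_{ba}v_bv_a^*,\qquad\dot\xi=-\nabla_x\phi .
\]
The commutator $[x_V,\xi_V]$ is conserved, because $\phi$ is a function of $(x_V,\xi_V)$ which is invariant by simultaneous conjugation. First order perturbation theory gives $\dot v_a=v_b\,\xi_{ba}/(\lambda_a-\lambda_b)$ and $\dot v_c=\dot v_e=0$. Thus
\[
\dot M_{ac}=\frac{M_{ab}M_{bc}}{(\lambda_a-\lambda_b)^2},\qquad
\dot M_{ce}=0,\qquad
\dot M_{ea}=-\frac{M_{eb}M_{ba}}{(\lambda_a-\lambda_b)^2},
\]
and $Q_{abce}-Q_{abec}=(\lambda_a-\lambda_b)^2\{\phi,\re(M_{ac}M_{ce}M_{ea})\}\in\mathcal P$.
\end{proof}

For $f\in A$, let $Y(f)$ be the matrix of $\pi_V\nabla f(x)$ in the basis $(v_a)$. Consider the three expressions
\begin{equation}\label{three}
Y_{ab}(f),\qquad \im T_{abc}[f],\qquad Y_{ab}(f)Y_{ac}(h)-Y_{ac}(f)Y_{ab}(h).
\end{equation}
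Their vanishing does not depend on the phases of the $v_a$. Call one of them \emph{trivial} if it vanishes for all $x\in\Omega$, all $f,h\in A$ and all distinct indices. Call $x\in\Omega$ \emph{generic} if, for each nontrivial expression and each choice of distinct indices, some $f,h\in A$ make it nonzero at $x$.

Almost every $x$ is generic. Indeed, write $x=\sum\mu_av_av_a^*+x'$, with $\mu\in\R^n$ unordered and $x'\perp\Hm_V$. The parameters $(\mu,(v_a),x')$ range over a connected analytic manifold, if we orient the basis when $\F=\R$. For fixed $f$, $h$ and indices, each expression is analytic in these parameters. So it vanishes identically or almost nowhere. Relabelling the eigenvectors shows that this alternative does not depend on the indices.

\begin{prop}\label{first}
If $x$ is generic and $y\sim x$, there exists $g\in G_V$ such that
\[
g\,\pi_V\nabla f(x)=\pi_V\nabla f(y)\quad\text{for all }f\in A .
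\]
\end{prop}
\begin{proof}
The operators $x_V$ and $y_V$ have the same eigenvalues, and all functions of $\hat A$ agree at $x$ and $y$. Primes will refer to $y$. We regard the entries of $Y$ and $Y'$ as linear forms on the finite dimensional real space $A/\ker(Y,Y')$. We compute in the factorial ring of complex polynomials on this space, and $\propto$ means proportionality over $\C$. By Lemma \ref{elements},
\begin{gather*}
Y'_{aa}=Y_{aa},\qquad Y'_{ab}Y'_{ba}=Y_{ab}Y_{ba},\qquad\re T'_{abc}=\re T_{abc},\\
Q'_{abce}-Q_{abce}=Q'_{abec}-Q_{abec}.
\end{gather*}
It is enough to show that $Y'$ or $\overline{Y'}$ is conjugate to $Y$ by a constant diagonal unitary matrix over $\F$. This is clear if the first expression in \eqref{three} is trivial. So we assume that all the forms $Y_{ab}$, $a\ne b$, are nonzero.

The polynomials $T'_{abc}$ and $T_{abc}$ have the same real part and the same squared modulus. Hence $T'_{abc}$ equals $T_{abc}$ or $\overline{T_{abc}}$. We claim that the same alternative holds for all triangles $\{a,b,c\}$. If the second expression is trivial there is nothing to prove. Otherwise no $\im T_{abc}$ is zero, and each triangle has a well defined type. Up to a nonzero constant, $|Y_{ac}|^2Q_{abce}$ is $\re(T_{abc}T_{ace})$. Hence $|Y_{ac}|^2(Q'_{abce}-Q_{abce})$ is zero if $abc$ and $ace$ have the same type, and is a nonzero multiple of $\im T_{abc}\im T_{ace}$ if not. Among the four triangles on four given indices, two have the same type. So $Q'-Q$ vanishes for one of the three cycles on these indices, hence for all three, and the four triangles have the same type. The claim follows.

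Replacing $Y'$ by $\overline{Y'}$ if needed, we have $T'_{abc}=T_{abc}$ for all $a,b,c$. Let us show that $Y'_{ab}\propto Y_{ab}$. By unique factorization, the only other possibility is $Y'_{ab}\propto Y_{ba}$. For $n=2$ we remove it by conjugating $Y'$. For $n\ge3$ it implies that $Y_{ba}$ divides $T_{abc}$, so that
\[
Y_{ba}\propto Y_{ab},\quad\text{or}\quad Y_{ba}\propto Y_{bc},\quad\text{or}\quad Y_{ab}\propto Y_{ac}.
\]
In the last two cases the third expression in \eqref{three} is trivial, since $x$ is generic. Off-diagonal entries in a same row are then proportional, and so are those in a same column. Thus $Y_{ab}\propto Y_{ac}\propto Y_{bc}\propto Y_{ba}$.

In all cases $Y'_{ab}=\gamma_{ab}Y_{ab}$ with $|\gamma_{ab}|=1$. Moreover $\gamma_{ab}\gamma_{ba}=\gamma_{ab}\gamma_{bc}\gamma_{ca}=1$. Hence $\gamma_{ab}=\gamma_a/\gamma_b$ for some $\gamma_a\in\F$ of modulus one.
\end{proof}

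We shall also need the following elementary fact.

\begin{lem}\label{meas}
Let $K$ be a compact group of linear isometries of a Euclidean space, and $A'$ an algebra of $K$-invariant polynomials. Suppose that for almost every $x$, the common level set of $A'$ through $x$ is $Kx$. Then $A'$ generates the $\sigma$-field of $K$-invariant Borel sets, up to null sets.
\end{lem}
\begin{proof}
Let $F$ be the map to $\R^{\mathbb N}$ given by a sequence spanning $A'$. If $C$ is compact and invariant, then $F(C)$ is compact and $F^{-1}(F(C))\setminus C$ is null. Such sets $C$ generate the invariant $\sigma$-field.
\end{proof}

When $V$ is the whole space and $A$ is stable by $\Delta$, the element $g$ of Proposition \ref{first} matches the derivatives of all orders. This gives the next theorem.

\begin{thm}\label{alg}
Let $A\subset\R[\Hm]$ be an algebra which is stable by $\Delta$ and contains $\Tr x^k$ for all $k$. Let $K=\{g\in G: f\circ g=f\text{ for all }f\in A\}$. Then $A=\R[\Hm]^K$.
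\end{thm}
\begin{proof}
Take $V=\F^d$, $x$ generic, $y\sim x$, and $g$ as in Proposition \ref{first}. The choice $f=|x|^2$ gives $gx=y$. We first prove that $g\in K$. If the first expression in \eqref{three} is trivial, the elements of $A$ are constant on conjugacy classes and $K=G$. So we assume that it is not.

Put $\delta f=f\circ g-f$. For $f\in A$, both $\delta f$ and its gradient vanish at $x$. Suppose that $g\notin K$, and let $k\ge2$ be the smallest order of vanishing at $x$ of the $\delta f$, $f\in A$. As $\lambda\circ g=\lambda$,
\begin{equation}\label{order}
\delta h(x+z)=O(|z|^k)\quad\text{for all }h\in\hat A .
\end{equation}
Avoiding the zeros of finitely many nonzero polynomials on $A$, we choose $f\in A$ such that
\begin{itemize}
\item $\delta f(x+z)=s(z)+O(|z|^{k+1})$, with $s\ne0$ homogeneous of degree $k$;
\item the off-diagonal entries of $Y=Y(f)$ are nonzero;
\item all $\im T_{abc}[f](x)$ are nonzero, unless this expression is trivial.
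\end{itemize}

Let $\phi$ be one of $\xi_{aa}$, $|\xi_{ab}|^2$, $\re T_{abc}$. Then $\phi[f\circ g]-\phi[f]=\delta(\phi[f])$ vanishes to order $k$ at $x$ by \eqref{order}. Its term of degree $k-1$ gives
\begin{equation}\label{lin}
\la\nabla_\xi\phi(x,\nabla f(x)),\nabla s(z)\ra=0\quad\text{for all }z .
\end{equation}
If $\im T_{abc}$ is trivial, \eqref{lin} also holds for $\phi=\im T_{abc}$, since then $\phi[f\circ g]=\phi[f]=0$.

Write all matrices in the basis $(v_a)$, and let $Z=\nabla s(z)$. By \eqref{lin}, $Z_{aa}=0$ and $\re(Z_{ab}Y_{ba})=0$. If $\F=\R$ this gives $Z=0$, a contradiction. If $\F=\C$ it gives $Z_{ab}=\ii\theta_{ab}Y_{ab}$, with $\theta$ real and antisymmetric. The derivative of $T_{abc}$ at $Y$ in the direction $Z$ is then $\ii(\theta_{ab}+\theta_{bc}+\theta_{ca})T_{abc}$. By \eqref{lin} and the choice of $f$, we get $\theta_{ab}+\theta_{bc}+\theta_{ca}=0$, that is $\theta_{ab}=\theta_a-\theta_b$. So $\nabla s$ takes its values in the span of the matrices $\ii[v_av_a^*,Y]$, and
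\[
s=\tilde s\circ\ell,\qquad \ell(z)=\big(\la \ii[v_av_a^*,Y],z\ra\big)_{1\le a\le d},
\]
for a polynomial $\tilde s$ on the image of $\ell$. Let $\Hm_{ab}$ be the plane of matrices supported by the entries $ab$ and $ba$, and $(\varepsilon_a)$ the canonical basis of $\R^d$. Since $Y_{ab}\neq0$, $\ell$ maps $\Hm_{ab}$ onto $\R(\varepsilon_a-\varepsilon_b)$. These lines span the image of $\ell$.

We now use the Laplacian. In the coordinates given by eigenvalues and eigenlines, $\partial_a=\partial/\partial\lambda_a$ equals $\Gamma(\lambda_a,\cdot)$, and
\[
\Delta=\sum_a\partial_a^2+\sum_{a<b}\frac{\Theta_{ab}}{(\lambda_a-\lambda_b)^2}+\text{first order terms}.
\]
Here $\Theta_{ab}$ acts on the eigenlines only, and the second order part of the $ab$ summand at $x$ is the Laplacian $\Delta_{ab}$ of the plane $\Hm_{ab}$. The operator $D=[\partial_a,[\partial_b,\Delta]]$ preserves $\hat A$ and commutes with $g$. Its second order part at $x$ is $-6(\lambda_a-\lambda_b)^{-2}\Delta_{ab}$. By \eqref{order}, the term of degree $k-2$ of $D\delta f=\delta Df$ is zero. Thus $\Delta_{ab}s=0$, which means that $\partial^2_{\varepsilon_a-\varepsilon_b}\tilde s=0$ for all $a\ne b$. Writing $\varepsilon_a-\varepsilon_b=(\varepsilon_a-\varepsilon_1)-(\varepsilon_b-\varepsilon_1)$, we see that all second derivatives of $\tilde s$ vanish. This contradicts $k\ge2$. Hence $g\in K$, and Lemma \ref{meas} applies to $A$.

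We conclude by a variant of the density argument of \cite[Theorem A]{MR2}. Both $A$ and $\R[\Hm]^K$ are stable by the Ornstein--Uhlenbeck operator $\Delta-\frac12\Gamma(|x|^2,\cdot)$. This operator is diagonalizable on $\R[\Hm]$, with finite dimensional eigenspaces which are orthogonal for the Gaussian measure $\nu$. So if $A\ne\R[\Hm]^K$, some invariant polynomial $h\ne0$ is orthogonal to $A$. For $f\in A$, the function $c\mapsto\int hfe^{-c|x|^2}d\nu$ is analytic for $c>-1/2$ and all its derivatives vanish at $0$. So it is zero. By the monotone class theorem, $h$ is orthogonal to all bounded $\sigma(A)$-measurable functions. Lemma \ref{meas} gives $h=0$, a contradiction.
\end{proof}

\section{Quantum Markov chains}\label{qmc}

In this section $\F=\C$ and $\mathfrak g=\mathfrak{gl}_d(\C)$. The enveloping algebra $\Ug$ carries the involution $e_{ij}^*=e_{ji}$ and the coproduct $\Delta_{\mathcal U}(a)=a\otimes1+1\otimes a$, $a\in\mathfrak g$. Let $\rho$ be the standard representation. The quantum random walk $j_n=\rho^{\otimes n}$ has the Markov operator
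\[
P=(\id\otimes\tfrac1d\Tr\rho)\circ\Delta_{\mathcal U}.
\]
As in \cite{CD}, its restriction to a subalgebra is called a quantum Markov chain when this subalgebra is stable by $P$.

We identify the graded algebra of $\Ug$ with $\C[\Hm]$, by sending $a\in\mathfrak g$ to $\Tr(ax)$. The commutator induces the Lie--Poisson bracket $\Tr(x[\nabla f,\nabla h])$. We shall use the following result of Knop \cite{Knop}; see also the discussion of strong Gelfand pairs in \cite{PY}.

\begin{thm}[\cite{Knop}]\label{knop}
Let $L$ be a closed connected subgroup of $\Un(d)$ with Lie algebra $\mathfrak l$. If the Lie--Poisson bracket vanishes on $\C[\Hm]^L$, this algebra is generated by the $\Tr x^k$ and by the $L$-invariant polynomials of the orthogonal projection of $x$ on $\ii\mathfrak l$.
\end{thm}

The next lemma brings us back to the commutative setting.

\begin{lem}\label{symbol}
There is a $\Un(d)$-equivariant linear bijection $\sigma\colon\Ug\to\C[\Hm]$ with the following property. If a subalgebra $\mathcal A$ contains the center and is stable by $P$, then $\sigma(\mathcal A)$ is the graded algebra of $\mathcal A$, and is stable by $\Delta$.
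\end{lem}
\begin{proof}
We view $\Ug$ as the space of distributions supported at the identity matrix $I$. They act on germs of holomorphic functions of $g\in\operatorname{GL}_d(\C)$ by
\[
(a_1\cdots a_k)(\varphi)=\partial_{t_1}\cdots\partial_{t_k}\varphi(e^{t_1a_1}\cdots e^{t_ka_k})\big|_{t=0}.
\]
Put $\sigma(u)(x)=u\big(g\mapsto e^{\Tr x(g-I)}\big)$. This is the inverse of Olshanski's special symmetrization. It is the Laplace transform in the coordinates $g-I$, so it is bijective. It is equivariant, and the leading term of $\sigma(u)$ is the symbol of $u$.

Call an operator on germs \emph{admissible} if its transpose preserves $\mathcal A$. Admissible operators form an algebra. Let $\tau_k$ be the multiplication by $\Tr g^k$, and $\partial_{v}$ the derivative along a vector field $v(g)$. The transpose of $\tau_1/d$ is $P$. Those of $\partial_g$ and $C=\sum_{i,j}\partial_{ge_{ij}}\partial_{ge_{ji}}$ are the multiplications by the central elements $\sum e_{ii}$ and $\sum e_{ij}e_{ji}$. So $\tau_1$, $\partial_g$ and $C$ are admissible. From $\partial_{ge_{ij}}\Tr g^k=k(g^k)_{ji}$ we get, for $k\in\mathbb Z$,
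\[
[C,\tau_k]=2k\,\partial_{g^{k+1}}+C(\Tr g^k),\qquad[[C,\tau_k],\tau_1]=2k\,\tau_{k+1}.
\]
Hence $\tau_k$ is admissible for all $k\ge0$. So is $\tau_{-1}$, because only finitely many terms of $\Tr g^{-1}=\sum_{k\ge0}\Tr(I-g)^k$ act on a given distribution. Since $C(\Tr g^{-1})=d\Tr g^{-1}$, the first formula with $k=-1$ shows that $\partial_I$ is admissible.

Thus $\partial_{g-I}$ and the multiplication by $\Tr(g-I)^2$ are admissible. Through $\sigma$, they correspond to the Euler operator $\la x,\nabla\ra$ and to $\Delta$. So $\sigma(\mathcal A)$ is stable by $\Delta$ and is graded. Being graded, it is the span of its leading terms.
\end{proof}

\begin{thm}\label{quantum}
Let $\mathcal A$ be a $*$-subalgebra of $\Ug$ containing the center. The restriction of $(j_n)$ to $\mathcal A$ is a quantum Markov chain if and only if $\mathcal A=\Ug^L$ for a closed subgroup $L$ of $\Un(d)$.
\end{thm}
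\begin{proof}
The condition is sufficient since $P$ commutes with the adjoint action \cite[Proposition 4.1]{CD}. Conversely, suppose that $\mathcal A$ is stable by $P$. Its graded algebra contains the $\Tr x^k$, and is stable by complex conjugation and by the Lie--Poisson bracket. By Lemma \ref{symbol} and Theorem \ref{alg}, $\sigma(\mathcal A)=\C[\Hm]^K$, where $K$ consists of all elements of $G$ which fix $\sigma(\mathcal A)$ pointwise. Let $L$ be the group of unitary matrices whose conjugation belongs to $K$. As $\sigma$ is equivariant, it suffices to prove that $\C[\Hm]^K=\C[\Hm]^L$.

We may assume that $K$ contains an antiunitary conjugation. Such a map changes the sign of the Lie--Poisson bracket. As $\C[\Hm]^K$ is stable by the bracket, the bracket vanishes on it. Let $L^0$ be the identity component of $L$. Then $\C[\Hm]^{L^0}$ is integral over $\C[\Hm]^K$. A derivation which kills a subalgebra kills the elements algebraic over it, so the bracket vanishes on $\C[\Hm]^{L^0}$ too.

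Let $\alpha$ be a Chevalley involution of $L^0$, which inverts the elements of a maximal torus with Lie algebra $\mathfrak t$. The representations $\rho\circ\alpha$ and $\bar\rho$ have the same character. So there is an antiunitary $U$ with $UlU^{-1}=\alpha(l)$ for all $l\in L^0$. The conjugation $\theta$ by $U$ preserves $\ii\mathfrak l$, and fixes pointwise $\ii\mathfrak t$, which meets every $L^0$-orbit in $\ii\mathfrak l$. By Theorem \ref{knop}, $\theta$ fixes every element of $\C[\Hm]^{L^0}$. Hence $\theta\in K$, the group $K$ is generated by $L$ and $\theta$, and $\C[\Hm]^K=\C[\Hm]^L$.
\end{proof}

\begin{cor}
Let $\mathcal V$ be a family of subspaces of $\C^d$ with $\C^d\in\mathcal V$. Let $L$ be the group of unitary matrices preserving each of them. The smallest subalgebra which is stable by $P$ and contains the centers of the $\mathcal U(\mathfrak{gl}(V))$, $V\in\mathcal V$, is $\Ug^L$.
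\end{cor}
\begin{proof}
This subalgebra is contained in $\Ug^L$. It is a $*$-algebra, since $P$ commutes with the involution. So it equals $\Ug^{L'}$ for some group $L'$. It contains the $\Pi_V$, hence $L'\subset L$.
\end{proof}

For $\mathcal V=\{\C^{d-p},\dots,\C^d\}$ we get the algebra of \cite[Theorem 4.10]{CD}. For instance, the Gelfand--Tsetlin subalgebra and $P$ generate the whole commutant of $e_{11},\dots,e_{dd}$.

\begin{rem}
In \cite{CD} the matrix $I$ is treated as the unit, which amounts to working in $\mathcal U(\mathfrak{sl}_d)$. The results hold there too. Indeed $\Ug=\mathcal U(\mathfrak{sl}_d)\otimes\C[I]$, and $P$ acts on the second factor by a translation, so one can apply them to $\mathcal A\otimes\C[I]$.
\end{rem}

\section{Random matrices}\label{rm}

From now on $\F$ is $\R$ or $\C$, and $(B_t,t\ge0)$ is a standard Brownian motion on $\Hm$ with an arbitrary initial law. Its semigroup is $S_r=e^{r\Delta/2}$. The Markov property of a process refers to its own filtration and to times $t>0$. We do not require time homogeneity.

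\begin{thm}\label{galois}
Let $\Phi$ be a Borel map from $\Hm$ to a measurable space, such that the eigenvalues are $\sigma(\Phi)$-measurable. The following are equivalent.
\begin{enumerate}
\item For some initial law, $\Phi(B)$ is a Markov process.
\item For every initial law, $\Phi(B)$ is a Markov process.
\item There is a closed subgroup $K$ of $G$ such that $\sigma(\Phi)$ is, up to null sets, the $\sigma$-field of $K$-invariant Borel sets.
\end{enumerate}
\end{thm}
\begin{proof}
The semigroup preserves $K$-invariant functions and $B_t$ has a density, so (3) implies (2), which implies (1).

Assume (1). Let $\mathcal L\subset L^2(\Hm,dx)$ be the closed subspace of $\sigma(\Phi)$-measurable functions. Since $|x|$ is $\sigma(\Phi)$-measurable, the set $\mathcal L_c$ of its bounded elements with compact support is dense in $\mathcal L$. We first show that $S_r\mathcal L\subset\mathcal L$, using reversibility as Burke and Rosenblatt \cite{BR} did for chains.

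Let $h\in\mathcal L_c$, $r>0$ and $t=2+r$. The conditional expectation of $h(B_{t+r})$ given $(\Phi(B_s),0<s\le t)$ is $k(B_t)$, for a bounded $\sigma(\Phi)$-measurable function $k$. Put $\psi=S_rh-k$. For $f_1,f_2\in\mathcal L_c$ and $\epsilon>0$,
\[
0=\E\big[1_{|B_1|<\epsilon}\,f_1(B_2)\,(f_2\psi)(B_t)\big]
=\E\big[1_{|B_1|<\epsilon}\,S_1\big(f_1S_r(f_2\psi)\big)(B_1)\big].
\]
Letting $\epsilon\to0$, we see that the continuous function $S_1(f_1S_r(f_2\psi))$ vanishes at $0$. Replace $f_1$ by $f_1e^{|x|^2/2}$ and use the symmetry of $S_r$. We obtain
\[
\int (S_rf_1)\,f_2\,\psi\,dx=0,\qquad f_1,f_2\in\mathcal L_c .
\]
Letting $f_1$ increase to $1$ shows that $k$ is the orthogonal projection of $S_rh$ on $\mathcal L$. Taking $f_1=h$ and letting $f_2$ increase to $1$ then gives $\int\psi^2dx=0$. Thus $S_rh\in\mathcal L$.

The space $\mathcal L$ is also stable by multiplication by $e^{-r|x|^2/2}$. By Trotter's formula it is stable by $\exp\frac12(\Delta-|x|^2)$. This operator is compact and self-adjoint, and its eigenfunctions are polynomials times $e^{-|x|^2/2}$. So $\mathcal L$ is the closure of $Ae^{-|x|^2/2}$, where $A$ is the algebra of polynomials which are almost everywhere equal to a $\sigma(\Phi)$-measurable function. In particular $\sigma(A)=\sigma(\Phi)$ up to null sets.

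By truncation, $S_rA\subset A$. As $S_rf$ is a polynomial in $r$, this gives $\Delta A\subset A$. Theorem \ref{alg} yields $A=\R[\Hm]^K$, and (3) follows because invariant polynomials separate the orbits of a compact group.
\end{proof}

\section{Eigenvalues of minors}

Let $\mathcal V$ be any finite family of nonzero subspaces of $\F^d$. Principal minors correspond to coordinate subspaces. Let $\Lambda(x)$ be the list of the ordered spectra of the $x_V$, $V\in\mathcal V$. It depends only on the orthogonal projection $\pi x$ of $x$ on $\Hm_{\mathcal V}=\sum_{V\in\mathcal V}\Hm_V$. Define the compact group
\[
K_{\mathcal V}=\{g\in\operatorname O(\Hm_{\mathcal V}):\ g|_{\Hm_V}\in G_V\text{ for all }V\in\mathcal V\},
\]
and let $\Xi(x)\in\Hm_{\mathcal V}/K_{\mathcal V}$ be the orbit of $\pi x$. The elements of $K_{\mathcal V}$ commute with the $\pi_V$, so $\Lambda$ is a function of $\Xi$. If $\F^d\in\mathcal V$, then $K_{\mathcal V}$ consists of the conjugations by the unitary or antiunitary operators which preserve each $V\in\mathcal V$.

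Proposition \ref{first} provides one symmetry for each subspace, and we have to glue them. Consider two subspaces $V,W$, neither containing the other, such that $\Pi_V\Pi_W$ has rank at least $2$. Call the pair \emph{isoclinic} if $\pi_V\Pi_W$ and $\pi_W\Pi_V$ are scalar on $V$ and $W$. In this case $\dim V=\dim W$, the two scalars are equal to some $c\in(0,1)$, and $V\cap W=0$. In particular $x\mapsto(x_V,x_W)$ is onto $\Hm_V\times\Hm_W$. Call the pair \emph{exceptional} if it is isoclinic, $\F=\C$ and $\dim V=2$.

Let $(v_a)$ and $(w_b)$ be orthonormal eigenbases of $x_V$ and $x_W$, and put $O_{ab}=v_a^*w_b$.

\begin{lem}\label{overlap}
After possibly exchanging $V$ and $W$, the following hold for almost every $x$.
\begin{enumerate}
\item Any two columns of $O$ have nonzero entries in a common row.
\item If $\F=\C$ and the pair is not exceptional, no choice of the phases of the eigenvectors makes $O$ real.
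\end{enumerate}
\end{lem}
\begin{proof}
In the isoclinic case $c^{-1/2}O$ is unitary, and it is enough to consider Haar-almost every unitary matrix. Its entries are nonzero. In size at least $3$ over $\C$, the number $O_{11}\overline{O_{21}}O_{22}\overline{O_{12}}$ is not real, by analyticity and the example of the Fourier matrix.

Otherwise we may assume that $\pi_W\Pi_V$ is not scalar. The columns of $O$ are the coordinates of the vectors $z_b=\Pi_Vw_b$. Their Gram matrix is the matrix of $\pi_W\Pi_V$ in the basis $(w_b)$. So for almost every $x_W$, no two of the $z_b$ are orthogonal, and $z_1,z_2$ are linearly independent. This proves (1).

For (2), fix such an $x_W$, and phases such that $z_1^*z_2>0$. If $O$ can be made real, then $z_1^*x_Vz_2$ and $z_1^*x_V^2z_2$ are real. These are polynomial conditions on $x$. By Fubini's theorem, it suffices to show that they do not hold for all $x$ with the given $x_W$.

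Since $\Hm_V\cap\Hm_W=\Hm_{V\cap W}$, we can keep $x_W$ fixed and add to $x_V$ any $N\in\Hm_V$ whose compression to $V\cap W$ is zero. Take $N=uv^*+vu^*$, where $u\in V$ is a unit vector orthogonal to $V\cap W$ and $v\in V$ is arbitrary. If the conditions always held, their leading terms in $v$ would show that $z_1^*Nz_2$ and $z_1^*N^2z_2$ are real. Now $s=z_1^*v$ and $s'=v^*z_2$ are arbitrary complex numbers, and
\[
z_1^*Nz_2=(z_1^*u)s'+s(u^*z_2).
\]
So $u$ would be orthogonal to $z_1$ and $z_2$. Then $z_1^*N^2z_2=ss'$, which is not always real.
\end{proof}

Let $A$ be the smallest algebra which is stable by $\Gamma$ and contains the $\Tr x_V^k$, $V\in\mathcal V$, $k\ge1$. Its elements are $K_{\mathcal V}$-invariant polynomials of $\pi x$. The relation $\sim$ now refers to this algebra.

\begin{prop}\label{glue}
For almost every $x$ and every $y\sim x$, we have $\Xi(y)=\Xi(x)$.
\end{prop}
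\begin{proof}
Let $\mathcal M$ be the set of maximal elements of $\mathcal V$. For $V\in\mathcal M$, let $g_V$ be given by Proposition \ref{first}. Applying it to $f=\Tr x_W^{k+1}$, we get
\begin{equation}\label{powers}
g_V(\pi_Vx_W^k)=\pi_Vy_W^k,\qquad W\in\mathcal V,\ k\ge0 .
\end{equation}
In particular,
\begin{equation}\label{keep}
g_Vx_V=y_V,\qquad g_V\Pi_W=\Pi_W\quad\text{for }W\in\mathcal V,\ W\subset V .
\end{equation}
Possibly after changing some $g_V$ without losing \eqref{keep}, we shall prove that for distinct $V,W\in\mathcal M$,
\begin{equation}\label{gram}
\la g_VX,g_WZ\ra=\la X,Z\ra,\qquad X\in\Hm_V,\ Z\in\Hm_W .
\end{equation}
Then $g(\sum X_V)=\sum g_VX_V$, for $X_V\in\Hm_V$, is a well defined isometry of $\Hm_{\mathcal V}$. By \eqref{keep} it belongs to $K_{\mathcal V}$ and sends $\pi x$ to $\pi y$. There are three kinds of pairs.

\emph{Pairs of rank at most one.} If $V\perp W$, then \eqref{gram} is trivial. If $\Pi_V\Pi_W=vw^*\ne0$, then $\la X,Z\ra=\la X,vv^*\ra\la Z,ww^*\ra$. By \eqref{powers} with $k=0$, $g_V$ fixes $vv^*$ and $g_W$ fixes $ww^*$. This gives \eqref{gram}.

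\emph{Nonexceptional pairs of rank at least two.} Let $g_V,g_W$ be the conjugations by $U_V,U_W$. Let $\epsilon_V$ be the identity of $\F$ if $U_V$ is linear, and complex conjugation otherwise. Define $\epsilon_W$ likewise, and put $O'_{ab}=(U_Vv_a)^*(U_Ww_b)$. The projection $w_bw_b^*$ is a polynomial in $x_W$, and $g_W(w_bw_b^*)$ is the same polynomial in $y_W$. So \eqref{powers} shows that $\Pi_VU_Ww_b=\beta_bU_V\Pi_Vw_b$ with $|\beta_b|=1$. Together with the symmetric relation, this gives
\[
O'_{ab}=\beta_b\,\epsilon_V(O_{ab})=\alpha_a\,\epsilon_W(O_{ab}),\qquad|\alpha_a|=|\beta_b|=1 .
\]
If $\epsilon_V\ne\epsilon_W$, square roots of the $\alpha_a$ and $\beta_b$ provide phases which make $O$ real. This is excluded by Lemma \ref{overlap}(2). So $\epsilon_V=\epsilon_W$, and all the $\beta_b$ are equal by Lemma \ref{overlap}(1). Now \eqref{gram} follows, because $\la X,Z\ra=\Tr(XOZO^*)$ when $X$ and $Z$ are written in the bases $(v_a)$ and $(w_b)$.

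\emph{Exceptional pairs.} The map $\iota=c^{-1}\pi_V\colon\Hm_W\to\Hm_V$ is the conjugation by a unitary map from $W$ to $V$, and its inverse is $c^{-1}\pi_W$. So \eqref{gram} means that $g_V=\iota g_W\iota^{-1}$. If all other elements of $\mathcal M$ are orthogonal to $V+W$, we replace $g_W$ by $\iota^{-1}g_V\iota$. This preserves \eqref{keep}, by \eqref{powers} for $g_V$, and does not affect the other pairs.

Otherwise, let $W'$ be a third element of $\mathcal M$, not orthogonal to $V+W$. By \eqref{powers}, $g_V$ and $\iota g_W\iota^{-1}$ agree on $\Pi_V$, $x_V$ and $\pi_Vx_W$. It is enough to find $a(x)\in\Hm_V$ which completes these three vectors to a basis for almost every $x$, and satisfies
\begin{equation}\label{fourth}
g_Va(x)=a(y),\qquad g_W\pi_Wa(x)=\pi_Wa(y).
\end{equation}
Suppose that $W'$ meets one of the two planes nontrivially, say $V$. Then the constant $a=\pi_V\Pi_{W'}$ is not scalar on $V$. It is the gradient of $\frac12\Gamma(\Tr x_V^2,\Tr x_{W'})\in A$, so it satisfies \eqref{fourth}.

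Suppose now that $W'\cap V=W'\cap W=0$ and, say, $W'\not\perp V$. Following \cite{MR0}, consider the space $\mathcal J$ of symmetric operators $J$ of $\Hm$ such that $\la x,Jx\ra\in A$. It contains $\pi_V$, $\pi_W$ and $\pi_{W'}$. Since $A$ is stable by $\Gamma$, $\mathcal J$ is stable by the product $JJ'+J'J$, hence by the triple product $JJ'J''+J''J'J$. Let $\kappa$ be the projection on $(\Hm_V+\Hm_W)^\perp$. Then $1-\kappa\in\mathcal J$, because it is a polynomial in $\pi_V+\pi_W$ without constant term. Therefore $\mathcal J$ contains
\[
J_1=\pi_V\pi_{W'}\kappa+\kappa\pi_{W'}\pi_V\quad\text{and}\quad J_2=\pi_WJ_1\kappa+\kappa J_1\pi_W .
\]
Put $a(x)=\pi_V\pi_{W'}\kappa x$. Then $a(x)=\pi_VJ_1x$ and $\pi_Wa(x)=\pi_WJ_2x$, so \eqref{fourth} holds.

As $x_V$, $x_W$ and $\kappa x$ are free variables, it remains to see that $a(x)$ is not always scalar. We have $\Hm_{W'}\cap(\Hm_V+\Hm_W)=0$. Indeed, if $X+Z\in\Hm_{W'}$ with $X\in\Hm_V$ and $Z\in\Hm_W$, then $X$ maps $W^\perp$ into $V\cap W'=0$. So $X$ vanishes on $V^\perp+W^\perp=\C^d$, and likewise $Z=0$. Since $W'\not\perp V$, there is a traceless $X\in\Hm_V$ with $\pi_{W'}X\ne0$. Then $\kappa\pi_{W'}X\ne0$, so $\la a(x),X\ra$ is not identically zero.
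\end{proof}

We can now identify the smallest Markov process which contains $\Lambda(B)$.

\begin{thm}\label{main}
Let $\mathcal V$ be any finite family of nonzero subspaces of $\R^d$ or $\C^d$, and let $B$ have any initial law.
\begin{enumerate}
\item The process $\Xi(B)$ is Markovian. For any interval $\mathcal T\subset(0,\infty)$ of positive length and any $t\in\mathcal T$, $\Xi(B_t)$ is almost surely a function of $(\Lambda(B_s),s\in\mathcal T)$.
\item Let $(X_t,t>0)$ be any Markov process on the same probability space, such that $\Lambda(B_t)$ is a measurable function of $X_t$ for each $t$. Then for each $t>0$, $\Xi(B_t)$ is almost surely a function of $X_t$.
\item The process $\Lambda(B)$ is Markovian if and only if $\Xi$ is almost everywhere a measurable function of $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
The process $\pi B$ is a Brownian motion on $\Hm_{\mathcal V}$, whose semigroup commutes with $K_{\mathcal V}$. So $\Xi(B)$ is Markovian. Consider the polynomials $f$ such that $(f(B_s),s\in\mathcal T)$ is measurable for the completed $\sigma$-field of $(\Lambda(B_s),s\in\mathcal T)$. They form an algebra containing the $\Tr x_V^k$. It is stable by $\Gamma$, since $d[f(B),h(B)]_s=\Gamma(f,h)(B_s)\,ds$ and the integrand is continuous. So it contains $A$. As $B_t$ has a density, (1) follows from Proposition \ref{glue} and Lemma \ref{meas}.

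By (1), a bounded function $\zeta$ of $\Xi(B_t)$ is measurable both for the past and for the future of $X$ at time $t$. Hence $\zeta=\E[\zeta\mid X_s,s\le t]=\E[\zeta\mid X_t]$, which is (2). Finally, (3) follows from (1) and (2), because the density of $B_t$ is positive.
\end{proof}

Let us return to the situation of \cite{CD}. Fix $0\le p\le d-1$ and put $I=\{1,\dots,d-p\}$. For $\mathcal V=\{\F^{d-p},\dots,\F^d\}$, the group $K_p=K_{\mathcal V}$ is generated by $x\mapsto\bar x$ and by the conjugations by $\Un_{d-p}(\F)\times\Un_1(\F)^p$. The Markov process of \cite[Proposition 5.6]{CD} is the orbit of $B$ under these conjugations alone. For $\F=\C$ and $p\ge2$ it is strictly larger than the orbit under $K_p$, since it sees the sign of $\im(x_{ij}\sum_{a\in I}x_{ja}x_{ai})$ for distinct $i,j\notin I$.

In \cite[Theorem 5.9]{CD} that process is described with non-Hermitian matrices and complex products of entries. The minimal process can usually be described with principal minors only. The argument is related to the recovery of a matrix from its principal minors \cite{HL}.

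\begin{cor}\label{principal}
The smallest Markov process containing the eigenvalues of the upper left minors of orders $d-p,\dots,d$ is the $K_p$-orbit of $B$. If $\F=\R$ or $p\ne2$, it is equivalent to the process of the eigenvalues of the principal minors indexed by the sets
\[
I\cup S,\qquad S\subset\{d-p+1,\dots,d\},\quad|S|\le3,
\]
which is therefore Markovian.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{main}. The listed eigenvalues are $K_p$-invariant. So we have to show, for almost every $x$, that a matrix $y$ with the same list lies in $K_px$. We may assume that $x_I=y_I$ is diagonal, with simple eigenvalues $\lambda_a$ and characteristic polynomial $\chi$. For $i,j\notin I$, define the polynomials
\[
R_{ij}(z)=\chi(z)\Big(z\delta_{ij}-x_{ij}-\sum_{a\in I}\frac{x_{ia}x_{aj}}{z-\lambda_a}\Big),
\]
and let $R'_{ij}$ be those of $y$. By the Schur complement formula, $R$ and $R'$ have the same principal minors of order at most $3$. Thus $R'_{ii}=R_{ii}$, $R'_{ij}R'_{ji}=R_{ij}R_{ji}$, and
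\begin{equation}\label{tri}
R'_{ij}R'_{jk}R'_{ki}\in\{R_{ij}R_{jk}R_{ki},\ R_{ji}R_{kj}R_{ik}\}.
\end{equation}
For almost every $x$, the $R_{ij}$ with $i\ne j$ have degree $d-p$ and are coprime to $\chi$. If $\F=\R$, we get $R'_{ij}=\pm R_{ij}$.

If $\F=\C$ and $p\ge3$, these polynomials are also pairwise coprime for almost every $x$. Indeed their resultants are nonzero polynomials in the $x_{ij}$, $i\ne j$, regarded as independent variables. Now $R'_{ij}$ has degree $d-p$, and divides both $R_{ij}R_{ji}$ and the left side of \eqref{tri}. So it is proportional to $R_{ij}$ or to $R_{ji}$, according to the alternative in \eqref{tri}. This alternative is then the same for triangles sharing an edge, hence for all triangles. Replacing $y$ by $\bar y$ if needed, we may assume that it is the first one.

In all cases $R'_{ij}=\gamma_{ij}R_{ij}$, with $|\gamma_{ij}|=\gamma_{ij}\gamma_{ji}=\gamma_{ij}\gamma_{jk}\gamma_{ki}=1$. After a conjugation by $\Un_1(\F)^p$ we get $R'=R$. Then $y_{ij}=x_{ij}$ for $i,j\notin I$. The values at $\lambda_a$ show that the rows $(y_{aj})_{j\notin I}$ and $(x_{aj})_{j\notin I}$ differ by a phase. A diagonal element of $\Un_{d-p}(\F)$ removes these phases.
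\end{proof}

The next corollary extends the negative result of \cite{ANM} to real matrices, to arbitrary orders and to all initial laws.

\begin{cor}
Let $1\le n_1<\dots<n_r=d$. For real or complex matrices and any initial law, the eigenvalues of the upper left minors of orders $n_1,\dots,n_r$ form a Markov process if and only if $r=1$, or $r=2$ and $n_1=d-1$.
\end{cor}
\begin{proof}
The two Markovian cases are known \cite{ANM}, and are the cases $p=0,1$ of Corollary \ref{principal}. Conversely, suppose that the process is Markovian. By Theorem \ref{main}, $\Xi$ is almost everywhere a function of $\Lambda$.

Let $r=2$, $m=n_1$ and $k=d-m$. On some nonempty open set, $\Lambda$ is smooth and has constant rank, at most $d+m$. By Fubini's theorem and continuity, $\Xi$ is constant on the local fibers of $\Lambda$. Hence $\dim\Hm-\dim K_{\mathcal V}\le d+m$. The left side is $d+mk$ if $\F=\R$, and $2mk+1$ if $\F=\C$. In both cases $k=1$.

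Let $r\ge3$, $V=\F^{n_{r-2}}$ and $W=\F^{n_{r-1}}$. Let $U$ be the reflection of $\F^d$ along the top eigenvector of $x_W$. The map $x\mapsto UxU$ preserves $x_W$ and the spectrum of $x$, hence $\Lambda$. It preserves Lebesgue measure, since for fixed $x_W$ it acts isometrically on the other entries. So it preserves $\Xi$ almost everywhere. But with $b=\Pi_Wx\Pi_{W^\perp}$, it changes the invariant $\Tr(b^*\Pi_Vb)$ into $\Tr(b^*U\Pi_VUb)$. These differ almost everywhere, because $U\Pi_VU\ne\Pi_V$ for almost every $x_W$. This is a contradiction.
\end{proof}

\begin{rem}\label{quat}
Theorem \ref{main} does not extend to quaternionic matrices. The counterexample comes from the Clifford foliations of \cite{Rad}. Write $\mathbb H^3=V_0\oplus\mathbb H^2$, and let $b\in\mathbb H^2$ be the off-diagonal block of $x$. Put
\[
\gamma_1,\dots,\gamma_4=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix},\ u=1,\ii,\mathrm j,\mathrm k,\qquad
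\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Then $q_l=b^*\gamma_lb$ defines the Hopf map $q\colon\mathbb H^2\to\R^5$, and $|q|=|b|^2$. Let $\mathcal V$ consist of $V_0$ and of the planes spanned by $V_0$ and an eigenline of one of $\gamma_1,\dots,\gamma_4$. Then $\Lambda$ amounts to some linear forms in the diagonal blocks, together with $(q_1,\dots,q_4,|q_5|)$.

The process $q$ is Markovian, being the orbit of $b$ under the unit quaternions. Its kernel is $\operatorname{SO}(5)$-equivariant. It is therefore $\operatorname O(5)$-equivariant, because the stabilizers of a point in these two groups have the same orbits. So $\Lambda(B)$ is Markovian. However, a linear isometry preserving $\Lambda$ preserves the block $b$ and commutes there with $\gamma_1,\dots,\gamma_4$. It thus preserves $q_5$, whose sign is not a function of $\Lambda$. So this Markov process is not the orbit process of any group of linear isometries.
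\end{rem}

\end{document}
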